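\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}

\begin{document}

\title{Cartwright-Sturmfels ideals generated by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Welker proved that generalized binomial edge ideals are Cartwright-Sturmfels. We extend their theorem to a criterion for all multigraded ideals generated by quadrics. Such an ideal is Cartwright-Sturmfels if and only if it is radical, its generators are bilinear, and they satisfy an explicit identity along every cycle. The identities alone are equivalent to the radical being Cartwright-Sturmfels. For ideals generated by reducible quadrics, and for ideals containing no reducible quadric, we obtain classifications in which radicality is a conclusion. In the second case the generic initial ideal is determined by the subtrees of a graph.
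\end{abstract}
\maketitle

\section{Introduction}

A $\ZZ^n$-graded ideal is Cartwright-Sturmfels, or CS, if its $\ZZ^n$-graded generic initial ideal is radical. The notion originates in \cite{CS} and was developed in \cite{CDG1}. It forces every initial ideal, in every graded system of coordinates, to be squarefree.

Many of the known CS ideals are generated by quadrics. The binomial edge ideals of \cite{HHHKR,Oh} are CS by \cite{CDG2,CDG3}. Conca, De Negri and Welker \cite[Theorem 5.1]{CDW} extended this to the generalized binomial edge ideals of Rauh \cite{Ra} and computed their generic initial ideals. Ideals with one bilinear form for each edge of a forest are CS by \cite{CW}, while a regular sequence of bilinear forms along a cycle never generates a CS ideal \cite{CDG4}. Classifications are known for Hibi ideals \cite{MT} and for one family of ideals of higher minors \cite{Ta}.

Here we treat arbitrary quadrics. Our main result, Theorem \ref{main}, concerns an ideal $I$ generated by bilinear forms. It says that $\sqrt I$ is CS if and only if
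\[
\prod_{i=1}^t f_i(p_{j_i},q_{j_{i+1}})=(-1)^t\prod_{i=1}^t f_i(q_{j_i},p_{j_{i+1}})
\]
for all zeros $p,q$ of $I$ and all $f_1,\dots,f_t\in I$ whose degrees $e_{j_i}+e_{j_{i+1}}$ form a cycle. For generalized binomial edge ideals, this holds simply because $2$-minors are alternating.

We then remove the need to check radicality in two opposite cases. Theorem \ref{products} classifies the CS ideals generated by products of two linear forms. Theorem \ref{irred} classifies the CS ideals generated by quadrics that contain no such product, and describes their generic initial ideals. It contains both assertions of \cite[Theorem 5.1]{CDW}. Outside these two classes, radicality remains a separate condition in our criterion. We end with examples and counterexamples.

Several ideas have precedents. Testing a variety on its linear sections follows Brion's work on multiplicity-free varieties \cite{Bri} and the theory of small schemes \cite{EGHP}. Transport around cycles, and the question whether a space of tensors is spanned by decomposable ones, occur in quantum $2$-satisfiability \cite{Bra,JWZ}. The partial solutions used in Section \ref{sec:irred} are modelled on the autarkies of \cite{MS}.

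\section{Cartwright-Sturmfels ideals}

Let $S=K[x_{ij}\mid 1\le j\le n,\ 1\le i\le m_j]$ with $\deg x_{ij}=e_j\in\ZZ^n$. Ideals are proper and $\ZZ^n$-graded, and forms are homogeneous for this grading. Term orders satisfy $x_{1j}>\dots>x_{m_jj}$. The CS property depends only on the Hilbert series, so we take $K$ algebraically closed. The characteristic is arbitrary.

Put $V_j=S_{e_j}$ and $E_j=V_j^*$. The zero set $Z(I)$ consists of tuples $p=(p_j)$ with $p_j\in E_j$. It is stable under multiplying any $p_j$ by any scalar, including $0$. For nonempty $A\subseteq[n]$, a subscript $A$ on a graded module denotes its component of degree $\sum_{j\in A}e_j$. For $b\in\prod_{j\in A}[m_j]$ we write
\[
x_b=\prod_{j\in A}x_{b_jj}.
\]
A radical Borel-fixed ideal is generated by monomials $x_b$. With $x_b$ it contains every $x_c$ such that $c\le b$ componentwise.

We use the following known results.

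\begin{proposition}\label{known}
\leavevmode
\begin{enumerate}
\item If $I$ is CS, then $\gin(I)$ does not depend on the term order. Moreover, $I$ and its initial ideals, in any graded coordinates, are radical and generated in degrees $\le(1,\dots,1)$.
\item If $I$ is CS and $\ell$ is a linear form, then the image of $I$ in $S/(\ell)$ is CS.
\item The $2$-minors of a generic matrix, graded by columns, generate a CS ideal. So does a single bilinear form.
\item If $I$ and $J$ are CS and generated in degrees $\le e_1+\dots+e_k$ and $\le e_k+\dots+e_n$ respectively, then $I+J$ is CS.
\end{enumerate}
\end{proposition}

For (1)--(3) see \cite{CS} and \cite[Sections 2 and 3]{CDG3}. Part (4) is \cite[Proposition 4.3]{CDW}.

\begin{definition}
A \emph{box} on $A$ of size $b$ is a family $L=(L_j)_{j\in A}$ of subspaces $L_j\subseteq E_j$ with $\dim L_j=b_j\ge1$. The restriction of $I$ to the subspace $\bigoplus_{j\in A}L_j$ of $\bigoplus_{j=1}^nE_j$ defines a subscheme
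\[
X_I(L)\subseteq\prod_{j\in A}\PP(L_j).
\]
We say that $L$ \emph{meets} $I$ if $X_I(L)\ne\emptyset$. We let $\cB_A(I)$ be the set of those $b$ for which every box on $A$ of size $b$ meets $I$.
\end{definition}

Meeting $I$ is a closed condition on $L$. So if $b\notin\cB_A(I)$, a general box of size $b$ does not meet $I$.

\begin{lemma}\label{connected}
If $I$ is CS and $L$ meets $I$, then $X_I(L)$ is reduced and connected.
\end{lemma}

\begin{proof}
By Proposition \ref{known}(2) we may assume $L=(E_1,\dots,E_n)$. Then $X=X_I(L)$ is reduced, and it degenerates flatly to the reduced scheme defined by $\gin(I)$. Every component of the latter contains the point whose only nonzero coordinates are the $x_{m_jj}$. By semicontinuity, $h^0(\mathcal O_X)\le1$.
\end{proof}

\section{A counting argument}

This section provides the two tests for the CS property that are used later.

\begin{lemma}\label{count}
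For an ideal $I$ the following are equivalent:
\begin{enumerate}
\item $I$ is CS;
\item $x_b\in\gin(I)$ for all $A$ and all $b\notin\cB_A(I)$;
\item $\dim(S/I)_A\le|\cB_A(I)|$ for all $A$.
\end{enumerate}
If they hold, the monomials in (2) generate $\gin(I)$.
\end{lemma}

\begin{proof}
Put $I$ in generic coordinates. Given $A$ and $b$, let $L$ be the coordinate box whose ideal $Q$ is generated by the $x_{ij}$ with $j\notin A$ or $i>b_j$.

Suppose $x_b\in\sqrt{\gin(I)}$. This ideal is Borel-fixed, so it contains all $x_c$ with $c\le b$. Hence the radical of $\ini(I+Q)\supseteq\ini(I)+Q$ contains $S_A$. So $S/(I+Q)$ vanishes in degree $N\sum_{j\in A}e_j$ for large $N$, and $L$ does not meet $I$. We have shown that
\begin{equation}\label{lower}
x_b\in\sqrt{\gin(I)}\quad\Longrightarrow\quad b\notin\cB_A(I).
\end{equation}
By counting monomials, \eqref{lower} gives the equivalence of (2) and (3). Applied to the generators of $\sqrt{\gin(I)}$, it shows that (2) implies (1) and the last assertion.

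Assume (1) and let $b\notin\cB_A(I)$. Choose a term order that compares first total degrees and then degrees in the variables outside $Q$. In generic coordinates $L$ does not meet $I$, so $x_b^N\in I+Q$ for some $N$. Then $x_b^N\in\gin(I)$, and this ideal is radical and independent of the term order.
\end{proof}

A \emph{segment} in $\prod_{j\in A}\PP(E_j)$ is a curve parametrized by $(\lambda:\mu)\in\PP^1$ as follows. For $j$ in a nonempty set $D\subseteq A$, its $j$-th coordinate is $\lambda p_j+\mu q_j$ with $p_j,q_j$ linearly independent. Its other coordinates are constant.

\begin{proposition}\label{segments}
Let $I$ be radical. Suppose that, for every box $L$, any two points of $X_I(L)$ are joined by a chain of segments in $X_I(L)$. Then $I$ is CS.
\end{proposition}

\begin{proof}
Fix $A$. For a box $L$ on $A$, let $U(L)\subseteq\bigotimes_{j\in A}E_j$ be the span of the tensors $\bigotimes p_j$ with $p\in X_I(L)$. As $I$ is radical, $\dim U(L)=\dim(S/I)_A$ for the full box $L=(E_j)_{j\in A}$.

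Let $L^{(j)}$ arise from $L$ by replacing $L_j$ with a general hyperplane $H_j$ of $L_j$. We set $U(L^{(j)})=0$ if $H_j=0$. We claim that
\begin{equation}\label{step}
\dim\Big(U(L)\Big/\sum_{j\in A}U(L^{(j)})\Big)\le1 .
\end{equation}
Before choosing the $H_j$, pick finitely many points whose tensors span $U(L)$ and join them by chains of segments. Mark these points and the junctions of the chains. On a segment with $|D|=d$, the tensor is a form of degree $d$ in $(\lambda,\mu)$. So any $d+1$ distinct points of the segment have the same span as the whole segment. The $H_j$ with $j\in D$ cut it in $d$ distinct unmarked points. Hence any two marked points on it span the same subspace of the quotient in \eqref{step}. The claim follows.

Now choose a complete flag in every $E_j$, and let $L_b$ be the box of size $b$ taken from these flags. For fixed $b$, consider the set of flags for which $\sum_jU(L_{b-e_j})$ has codimension at most $1$ in $U(L_b)$. It is constructible by Chevalley's theorem and dense by \eqref{step}. So general flags have this property for all $b$ at once. They also satisfy $U(L_b)=0$ for $b\notin\cB_A(I)$. Thus one vector for each $b\in\cB_A(I)$ suffices to span all the $U(L_b)$, and Lemma \ref{count}(3) holds.
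\end{proof}

\section{Cycle identities and the Cartwright-Sturmfels property}

By Proposition \ref{known}(1), a CS ideal generated by quadrics is generated by \emph{bilinear} forms, that is, by forms of degrees $e_j+e_k$ with $j\ne k$. Let $I$ be generated by bilinear forms, and set $W_{jk}=I_{\{j,k\}}$. For $f\in W_{jk}$, we write $f(p_j,q_k)$ for the value of $f$ when the $j$-th block of variables is $p_j$ and the $k$-th block is $q_k$.

\begin{definition}
The ideal $I$ satisfies the \emph{cycle identities} if
\begin{equation}\label{cycle}
\prod_{i=1}^t f_i(p_{j_i},q_{j_{i+1}})=(-1)^t\prod_{i=1}^t f_i(q_{j_i},p_{j_{i+1}})
\end{equation}
for all $t\ge2$, all distinct $j_1,\dots,j_t\in[n]$, all $f_i\in W_{j_ij_{i+1}}$ and all $p,q\in Z(I)$. The index $i$ is read modulo $t$.
\end{definition}

Both sides are multilinear in the $f_i$, so it suffices to test generators.

\begin{theorem}\label{main}
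Let $I$ be generated by bilinear forms. Then $\sqrt I$ is CS if and only if $I$ satisfies the cycle identities.

Consequently, an ideal generated by quadrics is CS if and only if it is radical, is generated by bilinear forms, and satisfies the cycle identities.
\end{theorem}

\begin{proof}
Assume that $\sqrt I$ is CS, and consider \eqref{cycle}. Relabel so that $j_i=i$. If $p_i,q_i$ are linearly dependent for some $i\le t$, both sides vanish. Otherwise let $L$ be the box on $[t]$ with $L_i=\langle p_i,q_i\rangle$. The scheme $X_{\sqrt I}(L)$ contains the distinct points $p$ and $q$, and is connected by Lemma \ref{connected}. So it has a nonzero tangent vector $(p_i+\varepsilon c_iq_i)_i$ at $p$. This gives
\[
c_i\,f_i(q_i,p_{i+1})+c_{i+1}\,f_i(p_i,q_{i+1})=0\qquad(i=1,\dots,t).
\]
The determinant of this linear system must vanish, which is \eqref{cycle}.

Conversely, assume the cycle identities. We verify the hypothesis of Proposition \ref{segments} for $\sqrt I$. Let $L$ be a box on $A$, and let $p,q\in Z(I)$ represent distinct points of $X_I(L)$. Let $A'$ be the set of $j\in A$ for which $p_j,q_j$ are independent.

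Form a directed multigraph on $A'$ with one arc $j\to k$ for each $f\in W_{jk}$ such that $f(p_j,q_k)\ne0$. Give this arc the gain
\[
\gamma=-f(q_j,p_k)/f(p_j,q_k).
\]
By \eqref{cycle}, the product of the gains along a directed cycle is $1$. The same then holds along every closed directed walk.

Choose a strongly connected component $D$ that no arc enters from outside. For $j\in D$, let $c_j$ be the product of the gains along a walk to $j$ from a fixed vertex of $D$. Every such walk can be closed up, so $c_j$ is well defined and nonzero. Moreover $c_k=\gamma c_j$ for every arc $j\to k$ in $D$. Put
\[
z_j=\lambda p_j+\mu c_jq_j\quad(j\in D),\qquad z_j=p_j\quad(j\in A\setminus D).
\]
We check that every $f\in W_{jk}$ with $j,k\in A$ vanishes on this segment.
\begin{itemize}
\item If $j,k\in D$, then $f(z_j,z_k)=\lambda\mu\big(c_kf(p_j,q_k)+c_jf(q_j,p_k)\big)$. Either both terms vanish, or $f$ gives an arc between $j$ and $k$ and the terms cancel.
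\item If $j\in D$ and $k\notin D$, then $f(z_j,z_k)=\mu c_jf(q_j,p_k)$. For $k\in A'$ this vanishes because there is no arc $k\to j$. For $k\notin A'$ it vanishes because $p_k$ is a multiple of $q_k$.
\item If $j,k\notin D$, then $f(z_j,z_k)=f(p_j,p_k)=0$.
\end{itemize}
The segment joins $p$ to a point that differs from $q$ only in the factors indexed by $A'\setminus D$. Induction on $|A'|$ gives the required chain.
\end{proof}

\begin{example}
Let $m_j=m$ for all $j$, and let $G$ be a graph on $[n]$. The generalized binomial edge ideal $I_G(m)$ is generated by the $2$-minors of $(x_{ij})$ in columns $j,k$, for the edges $jk$ of $G$. To check \eqref{cycle} we may assume that all $f_i$, $p_{j_i}$, $q_{j_i}$ are nonzero. After rescaling, all $p_{j_i}$ are equal and all $q_{j_i}$ are equal. Then \eqref{cycle} holds because each $f_i$ is alternating. Since $I_G(m)$ is radical \cite{Ra}, it is CS.
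\end{example}

We next turn to ideals generated by reducible quadrics. Call $W_{jk}$ a \emph{Ferrers space} if it generates a Borel-fixed monomial ideal for some choice of bases of $V_j$ and $V_k$. The bases may depend on the pair $\{j,k\}$, so $I$ need not be monomial in any coordinates.

\begin{theorem}\label{products}
Let $I$ be generated by products of two linear forms of different degrees. Then $I$ is CS if and only if
\begin{itemize}
\item[(a)] every $W_{jk}$ is a Ferrers space, and
\item[(b)] whenever $u_1v_2,\,u_2v_3,\dots,u_tv_1\in I$, where $t\ge2$, $u_i,v_i\in V_{j_i}$ and the $j_i$ are distinct, one of $u_1\cdots u_t$ and $v_1\cdots v_t$ lies in $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $u=\prod u_i$ and $v=\prod v_i$. For $f_i=u_iv_{i+1}$, identity \eqref{cycle} reads $u(p)v(q)=\pm u(q)v(p)$. Since $u(p)\ne0$ implies $v(p)=0$, it holds for all $p,q$ exactly when $u$ or $v$ lies in $\sqrt I$.

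Let $I$ be CS. Then (b) follows from Theorem \ref{main}. For (a) we may assume $n=2$. The components of $Z(I)$ are products of linear spaces. Let $P_1\times P_2$ and $Q_1\times Q_2$ be two of them. By (b) with $t=2$, evaluated at general points of these components, $W_{12}$ vanishes on $P_1\times Q_2$ or on $Q_1\times P_2$. In the first case the maximality of the components gives $P_1\subseteq Q_1$ and $Q_2\subseteq P_2$. The second case is symmetric. So the factors of the components form a chain in $E_1$ and a chain in $E_2$. In adapted bases, all minimal primes of the radical ideal $I$ are Borel-fixed. This proves (a).

Now assume (a) and (b). By Theorem \ref{main}, $\sqrt I$ is CS, hence generated in squarefree degrees. Both conditions pass to the ideal generated by the $W_{jk}$ with $j,k$ in a given subset of $[n]$. By induction on $n$, it therefore suffices to show $I_{[n]}=(\sqrt I)_{[n]}$. We may also assume that the ideal $I'$ generated by the $W_{jk}$ with $j,k<n$ is CS.

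By (a) we can choose the coordinates in each block $k<n$ so that
\[
W_{kn}=\sum_{a=1}^{m_k}\langle x_{ik}:i\ge a\rangle\,B_{k,a}\qquad\text{with subspaces }B_{k,a}\subseteq V_n.
\]
Say that $y=(y_1,\dots,y_{n-1})$ has \emph{type} $b$ if, for each $k$, the last nonzero coordinate of $y_k$ is $x_{b_kk}$. Let $\mathcal T$ be the set of types of zeros of $I'$. For each $b\in\mathcal T$ choose a zero $y^b$ of type $b$, and identify it with its tensor. Then
\begin{equation}\label{triangular}
x_b(y^b)\ne0,\qquad x_c(y^b)=0\ \text{ unless } c\le b .
\end{equation}
In particular the $y^b$ are linearly independent.

We claim that they form a basis of the annihilator of $I'_{[n-1]}$. Let $x_b\notin\ini(I')$ have degree $e_1+\dots+e_{n-1}$. The ideal $\ini(I')$ is radical and contains the product of the ideals $\ini(P)$, where $P$ runs over the minimal primes of $I'$. So $x_b\notin\ini(P)$ for some $P$. This $P$ is generated by linear forms, and none of its linear forms has leading term $x_{b_kk}$. Hence $P$ has a zero of type $b$. Thus $\dim(S/I')_{[n-1]}\le|\mathcal T|$, which proves the claim.

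Let $T\in E_1\otimes\dots\otimes E_n$ be annihilated by $I_{[n]}$. By the claim, $T=\sum_{b\in\mathcal T}y^b\otimes w^b$ with $w^b\in E_n$. For $\ell\in B_{k,a}$ and $c\in\mathcal T$ with $c_k\ge a$ we have $x_c\ell\in I$, so
\[
\sum_{b\ge c}x_c(y^b)\,\ell(w^b)=0 .
\]
By \eqref{triangular} and descending induction on $c$, we get $\ell(w^c)=0$ whenever $c_k\ge a$. If $c_k<a$, then $x_{ik}(y^c)=0$ for all $i\ge a$. Hence every $(y^c,w^c)$ lies in $Z(I)$. So $T$ is annihilated by $(\sqrt I)_{[n]}$, as required.
\end{proof}

\section{Irreducible quadrics and generalized binomial edge ideals}\label{sec:irred}

We now consider ideals that contain no reducible quadric, starting with two blocks of variables.

We call $W_{jk}$ \emph{determinantal} of weight $r\ge2$ if it is spanned by the $2$-minors of an $r\times2$ matrix $(\alpha\,|\,\beta)$, where the columns $\alpha$ and $\beta$ consist of linearly independent elements of $V_j$ and $V_k$ respectively. We call $W_{jk}$ \emph{principal} if it is spanned by one bilinear form of rank at least $3$. In that case its weight is $2$. Spaces of either kind generate prime CS ideals and contain no reducible form.

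\begin{lemma}\label{two}
Let $n=2$, and let $I$ be a CS ideal generated by $W=W_{12}\ne0$. If $W$ contains no reducible form, then $W$ is determinantal or principal.
\end{lemma}

\begin{proof}
We may assume $\dim W\ge2$. After changing coordinates and discarding unused variables, $W(v,\cdot)\ne0$ and $W(\cdot,w)\ne0$ for all nonzero $v\in E_1$, $w\in E_2$. As $I$ is radical and $W\ne V_1V_2$, the subscheme $X\subseteq\PP(E_1)\times\PP(E_2)$ defined by $I$ is reduced and nonempty. For $p\in X$, the tangent space of $Z(I)$ at $p$ has annihilator
\[
N_p=\{(f(\cdot,p_2),f(p_1,\cdot)):f\in W\}\subseteq V_1\oplus V_2 .
\]
By \eqref{cycle} with $t=2$ and radicality,
\begin{equation}\label{minor}
uv'-u'v\in W\qquad\text{for all }(u,v),(u',v')\in N_p.
\end{equation}
Both projections of $N_p$ are nonzero and $W$ contains no reducible form. So \eqref{minor} gives $N_p\cap V_1=N_p\cap V_2=0$. Applying this at smooth points, we see that every component of $X$ dominates both factors. The fibers of the projections are linear spaces, so $X$ is irreducible. Its codimension $c$ is at least $2$, because $W$ contains two independent irreducible forms.

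For general $p\in X$, the space $C_p=W(\cdot,p_2)\subseteq V_1$ has dimension $c$ and vanishes at $p_1$. Let $q$ be a second general point, so that $C_q\ne C_p$. Substituting $q_2$ in \eqref{minor} gives $c-1$ independent elements of $C_p\cap C_q$. Hence $\dim(C_p\cap C_q)=c-1\ge1$.

For a third general point $z$, the space $C_p\cap C_q$ does not vanish at $z_1$, so it is not contained in $C_z$. Thus $C_z\cap C_p$ and $C_z\cap C_q$ are distinct hyperplanes of $C_z$, and $C_z\subseteq C_p+C_q$. The spaces $C_z$ span $V_1$, so $m_1=c+1$. Likewise $m_2=c+1$.

It follows that $X$ is the closure of the graph of a dominant rational self-map of $\PP^c$, given by coprime forms of some degree $d$. The product of a general line and a general hyperplane cuts $X$ in a finite scheme of length $d$. Lemma \ref{connected} gives $d=1$. So $X$ is the diagonal in suitable coordinates, and $W$ is determinantal.
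\end{proof}

In the next three lemmas, $I$ is generated by bilinear forms and every nonzero $W_{jk}$ is determinantal or principal. Let $G$ be the graph on $[n]$ whose edges are the pairs $e=jk$ with $W_e\ne0$, and let $r_e$ be the weight of $W_e$. We write $G_A$ for the subgraph induced on $A$. For a subtree $F$ of $G$, let $I_F$ be generated by the $W_e$ with $e\in F$. Adding one leaf at a time, Proposition \ref{known}(3),(4) shows that $I_F$ is CS.

A vector $v\in E_j$ \emph{kills} the edge $e=jk$ if $W_e(v,\cdot)=0$. Such vectors form a subspace of codimension at least $r_e$. Let $M_F\subseteq\prod_{j\in F}E_j$ be the set of zeros $p$ of $I_F$ such that no $p_j$ kills an edge of $F$.

For one edge $e=jk$, the set $M_e$ is dense in the zero set of $W_e$ in $E_j\times E_k$. It is open in a vector bundle over the non-killing vectors of $E_j$, and likewise of $E_k$. By induction on the number of edges, $M_F$ is nonempty and irreducible, and all projections $M_F\to E_j$ are smooth. In particular they are open and dominant.

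\begin{definition}
An edge $e=jk$ \emph{follows from} a path $P$ from $j$ to $k$ if $W_e$ vanishes on $M_P$. A cycle of $G$ is \emph{tight} if each of its chords has smaller weight than each of its edges.
\end{definition}

The first notion amounts to linear algebra. Fix a matrix $(\alpha\,|\,\beta)$ for each determinantal edge. We say that this edge \emph{transports} $\sum c_i\alpha_i$ to $\sum c_i\beta_i$, and conversely. These partial maps can be composed along paths. For a tree $F$ with determinantal edges, put
\[
\Lambda_F=\Big\{p\in\bigoplus_{j\in F}E_j:\ \alpha(p_j)=\beta(p_k)\text{ for every edge $jk$ of }F\Big\}.
\]
This linear space surjects onto each $E_j$. The set $M_F$ arises from a dense open subset of $\Lambda_F$ by rescaling the blocks.

\begin{lemma}\label{explicit}
Let $P$ be a path from $j$ to $k$ with $s$ principal edges. Let $W_P$ be the space of forms in $V_jV_k$ that vanish on $M_P$.
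\begin{enumerate}
\item If $s=0$, then $W_P$ is spanned by the forms $uv'-u'v$ such that $P$ transports $u$ to $v$ and $u'$ to $v'$.
\item If $s=1$, then $W_P$ consists of the forms that are transported, from the two ends of $P$, to multiples of the form on the principal edge.
\item If $s\ge2$, then $W_P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the principal edges, whose forms we call $f_1,\dots,f_s$. This leaves paths with linear spaces $\Lambda_0,\dots,\Lambda_s$. Linear forms at the two ends of such a path agree on $\Lambda_i$ exactly when one is transported to the other.

If $s=0$, view $V_j$ and $V_k$ as subspaces of $\Lambda_0^*$. The kernel of the multiplication $V_j\otimes V_k\to\operatorname{Sym}^2\Lambda_0^*$ is $\bigwedge^2(V_j\cap V_k)$, which gives (1). If $s=1$, then up to rescaling $M_P$ is dense in the irreducible hypersurface $f_1=0$ of $\Lambda_0\times\Lambda_1$. This gives (2).

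Let $s\ge2$. Choose a general $z_0\in\Lambda_0$, and independently a general point $(z_2,\dots,z_s)$ of $M_{P'}$, where $P'$ is the part of $P$ after $f_2$. The equations $f_1(z_0,z_1)=f_2(z_1,z_2)=0$ define a subspace of $\Lambda_1$ of codimension at most $2$. If all its elements killed some edge, then $f_1(z_0,\cdot)$ would lie in a fixed $2$-dimensional space. This is impossible, as $f_1$ has rank at least $3$. So $M_P$ dominates $E_j\times E_k$.
\end{proof}

\begin{lemma}\label{kill}
Suppose $e=jk$ follows from $P$. Let $g=j'k'$ be an edge of $P$, splitting it into a path $P'$ from $j$ to $j'$ and a path $P''$ from $k'$ to $k$. If $p\in M_{P'}$ and $p_{j'}$ kills $g$, then $p_j$ kills $e$.
\end{lemma}

\begin{proof}
The projection $M_{P'}\times M_{P''}\to E_{j'}\times E_{k'}$ is open. So $M_P$, the preimage of $M_g$, is dense in the preimage of the zero set of $W_g$. The latter preimage contains $\{p\}\times M_{P''}$, so $W_e$ vanishes on this set. Since $M_{P''}$ dominates $E_k$, the assertion follows.
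\end{proof}

Consider the following condition on a tight cycle $C$:
\begin{equation}\label{star}
\text{every edge $e$ of minimum weight in $C$ follows from the path $C-e$.}
\end{equation}

\begin{lemma}\label{tree}
Suppose $G_A$ is connected and its tight cycles satisfy \eqref{star}. Let $F$ be a spanning tree of $G_A$ of maximum weight. Then every edge $e$ of $G_A$ follows from the path $P_e$ in $F$ joining its ends.
\end{lemma}

\begin{proof}
We use induction on the length of $P_e$, and may assume $e\notin F$. By maximality, all edges of $P_e$ have weight at least $r_e$. Among the paths in $G-e$ that join the ends of $e$, use only vertices of $P_e$, and use only edges of weight at least $r_e$, let $Q$ be a shortest one. Then $Q+e$ is tight, so $e$ follows from $Q$.

For each edge $g$ of $Q$, the path $P_g$ is a proper subpath of $P_e$. So $W_g$ vanishes on $M_{P_e}$ by induction. The coordinates of a general point of $M_{P_e}$ kill no edge of $G$. Such a point therefore restricts to a point of $M_Q$, and $W_e$ vanishes at it.
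\end{proof}

\begin{theorem}\label{irred}
Let $I$ be generated by quadrics and contain no reducible quadric. Then $I$ is CS if and only if
\begin{itemize}
\item[(a)] $I$ is generated by bilinear forms and every nonzero $W_{jk}$ is determinantal or principal, and
\item[(b)] every tight cycle of $G$ satisfies \eqref{star}.
\end{itemize}
In this case $\gin(I)=\sum_F\gin(I_F)$, where $F$ runs over the subtrees of $G$.

If moreover all edges are determinantal, then $\gin(I)$ is generated by the monomials $\prod_{j\in A}x_{b_jj}$ such that $A$ is the vertex set of a subtree $F$ and
\begin{equation}\label{rado}
\sum_{j\in B}(m_j-b_j)\ \ge\ \dim\{p\in\Lambda_F:p_j=0\text{ for }j\notin B\}\qquad\text{for all }B\subseteq A.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} Condition (a) follows from Proposition \ref{known} and Lemma \ref{two}. We prove (b) by induction on the length of the tight cycle $C$. Let $e$ be an edge of minimum weight $r$ in $C$, and set $P=C-e$. The ends of a chord bound a proper subpath of $P$, which is a maximum weight spanning tree of the subgraph it induces. By induction and Lemma \ref{tree}, the forms of all chords vanish on $M_P$.

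Choose general points $p^1,\dots,p^r\in M_P$. For each vertex $j$ of $C$ let $L_j=\langle p^1_j,\dots,p^r_j\rangle$. This is a general $r$-dimensional subspace of $E_j$, so none of its nonzero vectors kills an edge of $C$.

Each edge $jk$ of $P$ cuts out the graph of an isomorphism $\PP(L_j)\to\PP(L_k)$, as a scheme. For a determinantal edge, this holds because $\alpha(p^i_j)$ and $\beta(p^i_k)$ are proportional, so that $\alpha(L_j)=\beta(L_k)$. For a principal edge with form $f$ we have $r=2$, and the matrix $\big(f(p_j^i,p_k^{i'})\big)$ has zero diagonal and nonzero entries off the diagonal.

So the edges of $P$ cut out a diagonal $\PP^{r-1}\subseteq\prod\PP(L_j)$ that contains $p^1$. Its points lie in $M_P$, so the chords impose no condition on it. The edge $e$ imposes the equations $z\wedge hz=0$ for some $r\times r$ matrix $h$. Thus $X_I(L)$ is the scheme of eigenvectors of $h$, and by Lemma \ref{connected} it is connected and reduced.

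Connectedness gives $h=\lambda+N$ with $\lambda\in K$ and $N$ nilpotent. If $N\ne0$, choose $w$ with $v=Nw\ne0$ and $Nv=0$. Then $h(v+\varepsilon w)=(\lambda+\varepsilon)(v+\varepsilon w)$ modulo $\varepsilon^2$. This is a tangent vector of $X_I(L)$ that is not tangent to its support $\PP(\ker N)$, a contradiction. So $h$ is scalar, and $W_e$ vanishes at the general point $p^1$ of $M_P$.

\smallskip
\emph{Sufficiency.} We begin with an observation on a zero $p$ of $I_F$, where $F$ is any subtree of $G$. Orient every edge of $F$ that is killed by some $p_j$ towards an end that kills it, and contract the other edges. The resulting oriented tree has a sink. Hence:
\begin{equation}\label{sink}
\begin{gathered}
\text{there is a subtree $D$ of $F$ such that $p|_D\in M_D$ and}\\
\text{every edge $jk$ of $F$ with $j\in D$, $k\notin D$ is killed by $p_j$.}
\end{gathered}
\end{equation}

Assume (a) and (b). Let $L$ be a box on $A$ such that, for every subtree $F$ of $G_A$, the restriction of $L$ to the vertices of $F$ meets $I_F$. We show by induction on $|A|$ that $L$ meets $I$.

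Let $F$ be a maximum weight spanning tree of a connected component of $G_A$. Take a zero $p$ of $I_F$ with $0\ne p_j\in L_j$ for all $j\in F$, and choose $D$ as in \eqref{sink}. By Lemma \ref{tree}, the forms of every edge of $G$ with both ends in $D$ vanish at $p$. By Lemmas \ref{tree} and \ref{kill}, every edge $jk$ of $G_A$ with $j\in D$ and $k\notin D$ is killed by $p_j$. So $p|_D$, together with a solution on $A\setminus D$ given by induction, is a point of $X_I(L)$.

Now let $b\notin\cB_A(I)$. By what we just proved, there is a subtree $F$, with vertex set $A'\subseteq A$, such that $b|_{A'}\notin\cB_{A'}(I_F)$. As $I_F$ is CS, Lemma \ref{count} gives $x_b\in\gin(I_F)\subseteq\gin(I)$. The same lemma then shows that $I$ is CS and that $\gin(I)=\sum_F\gin(I_F)$.

\smallskip
\emph{The generators.} Let $F$ have determinantal edges. We claim that a box $L$ on its vertices meets $I_F$ if and only if $\Lambda_{F'}\cap\bigoplus_{j\in F'}L_j\ne0$ for every subtree $F'$ of $F$.

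If $L$ meets $I_F$, apply \eqref{sink} to $F'$, rescale the blocks of $p|_D$ so that it lies in $\Lambda_D$, and extend by zero. This gives a nonzero element of the intersection. Conversely, a nonzero $p\in\Lambda_F\cap\bigoplus L_j$ is a zero of $I_F$ that kills every edge leaving its support. By induction it can be completed on the components of the rest of $F$.

By the claim and Lemma \ref{count}, $\gin(I)$ is generated by those $x_b$ for which some subtree $F$ and some box $L$ of size $b$ on its vertices satisfy $\Lambda_F\cap\bigoplus L_j=0$. Such a box exists exactly when one can pick $m_j-b_j$ elements of each $V_j$ that together span $\Lambda_F^*$.

Rado's theorem, in its defect form \cite[Section 11.2]{Ox}, says that for subspaces $C_1,\dots,C_N$ of a vector space the largest rank of a family $c_i\in C_i$ is
\[
\min_{B\subseteq[N]}\Big(|B|+\dim\sum_{i\notin B}C_i\Big).
\]
Applying it to $m_j-b_j$ copies of each $V_j\subseteq\Lambda_F^*$ yields \eqref{rado}.
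\end{proof}

We close with some applications and with the limits of these results.

\begin{example}
For $I_G(m)$, condition (b) holds by Lemma \ref{explicit}(1). Each $\Lambda_F$ is the diagonal copy of $K^m$, so only $B=A$ matters in \eqref{rado}. Hence $\gin(I_G(m))$ is generated by the $x_b$ with $G_A$ connected and $\sum_{j\in A}b_j\le m(|A|-1)$. This recovers \cite[Theorem 5.1]{CDW}, now without assuming radicality.
\end{example}

\begin{example}
Let $m_j=m$ for all $j$, and let $x_j$ denote the $j$-th column of variables. Colour the edges of a graph $G$ blue and red. On a blue edge $jk$ put the $2$-minors of $(x_j\,|\,x_k)$. On a red edge put $\omega(x_j,x_k)$, where $\omega$ is a fixed bilinear form of rank at least $3$. Theorem \ref{irred} and Lemma \ref{explicit} give the following.
\begin{itemize}
\item If $\omega$ is alternating, the ideal is CS if and only if every induced cycle of $G$ has at most two red edges.
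\item If $\omega$ is symmetric and not alternating, the ideal is CS if and only if every induced cycle of $G$ has zero or two red edges.
\end{itemize}
In particular, for $m\ge3$ the Lov\'asz-Saks-Schrijver ideal of $G$ is CS only in the case of forests treated in \cite{CW}.
\end{example}

\begin{example}
Let $G$ be the cycle on $[n]$ with $n\ge3$, let $m\ge2$, and let $h\in\GL_m(K)$. Let $I$ be generated by the $2$-minors of the matrices $(x_j\,|\,x_{j+1})$ for $j<n$ and of $(x_n\,|\,hx_1)$. By Theorem \ref{irred}, $I$ is CS if and only if $h$ is scalar. The ideal of every proper subgraph is CS, so cycles of all lengths have to be tested.

Now let $h$ be a single Jordan block. Then $I$ has only one zero in $(\PP^{m-1})^n$, so the identities \eqref{cycle} with $t=n$ hold. Those with $t=2$ hold because each edge ideal is CS. Thus $\sqrt I$ is CS while $I$ is not.
\end{example}

The last example shows that radicality cannot be dropped from the second statement of Theorem \ref{main}. We do not know whether, for arbitrary bilinear forms, it can be replaced by the requirement that every $W_{jk}$ generates a CS ideal and every scheme $X_I(L)$ is reduced.

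\end{document}
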